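# Clean flattenings and Möbius's theorem in higher dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a closed curve in $\mathbb{RP}^n$ that satisfies Barner's convexity condition, and has no arc in a hyperplane, has at least $n+1$ osculating hyperplanes that meet it only at the point of osculation. This settles, in every order, the problem of Thorbergsson and Umehara on clean flexes of antiperiodic functions. We then drop convexity and extend Möbius's three inflection theorem to $\mathbb{RP}^n$ for $n\le 6$. The case $n=3$ is a four-vertex theorem: the torsion of a closed space curve without trisecants vanishes at least four times.

## 1. Introduction

Let $n\ge2$. We represent a closed curve in $\mathbb{RP}^n$ by a map $\gamma:\mathbb R\to\mathbb R^{n+1}\setminus\{0\}$, of class at least $C^{n-1}$, with $\gamma(t+\pi)=\pm\gamma(t)$. Points of the curve are counted modulo $\pi$. A point $t$ of multiplicity $m$ stands for the vectors $\gamma(t),\dots,\gamma^{(m-1)}(t)$. If $\gamma$ is $C^n$, a *flattening* is a zero of
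$$W=\det(\gamma,\gamma',\dots,\gamma^{(n)}).$$
Flattenings are inflection points for $n=2$ and zeros of the torsion for $n=3$.

**Definition.** The curve $\gamma$ is a *Barner curve* if for any $n-1$ points, with multiplicities, some hyperplane meets $\gamma$ exactly in these points with these multiplicities. It is a *Möbius curve* if

1. any $n$ points, with multiplicities, are linearly independent;
2. $\gamma(t+\pi)=(-1)^{n+1}\gamma(t)$.

It is *nowhere flat* if no arc of it lies in a hyperplane. A point is *clean* if its osculating hyperplane meets the curve at no other point.

For $n=2$, Möbius curves are the regular simple noncontractible curves, and Barner curves are the anti-convex curves of [TU2]. Every Barner curve is a Möbius curve (§2), and the converse fails in every dimension (§7). Condition 2 excludes the rational normal curve, which has no flattenings. It also forces every clean point of a $C^n$ curve to be a flattening.

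### Previous results

Möbius [M] proved that a simple noncontractible curve in $\mathbb{RP}^2$ has at least three inflections. Barner [B] proved that a Barner curve in $\mathbb{RP}^n$ has at least $n+1$ flattenings; see also [OT]. Barner's theorem leaves two questions.

*Can the flattenings be chosen clean?* Thorbergsson and Umehara proved this for flexes of periodic functions with respect to Chebyshev spaces of odd dimension, which corresponds to odd $n$ [TU1]. They described the even case as considerably more difficult. In [TU2] they treated $n=2$, and in §5 of that paper they left all higher even orders as an open problem.

*Is convexity needed?* Möbius's theorem does not need it. In higher dimensions, Hjelmslev [Hj] proved that a closed, locally convex curve with no $n$ points in an $(n-2)$-plane is convex. This gives a Möbius curve one flattening.

In $\mathbb R^3$, closed curves may have nowhere vanishing torsion [C]. Four zeros of the torsion are known for:

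- curves on the boundary of their convex hull (Sedykh [S]);
- boundaries of locally convex discs, and star-shaped locally convex curves (Ghomi [G1, G2]);
- generic curves with neither cross tangents nor bitangent osculating planes (Nuño Ballesteros and Romero Fuster [NR]).

### New results

**Theorem A.** *For every $n\ge2$, a nowhere flat $C^{n-1}$ Barner curve in $\mathbb{RP}^n$ has at least $n+1$ clean points.*

Let $\mathcal A_m$ be the space of homogeneous polynomials of degree $m-1$ in $\cos t$ and $\sin t$. For even $m$ this is the space $\mathcal A_m$ of [TU2]. Given $f\in C^{m-1}$, let $\varphi_q\in\mathcal A_m$ be the function with the same $(m-1)$-jet as $f$ at $q$.

**Corollary B.** *Let $m\ge2$ be even. Let $f$ be a $\pi$-antiperiodic $C^{m-1}$ function that does not agree with an element of $\mathcal A_m$ on any interval. Then there are at least $m+1$ points $q\in\mathbb R/\pi\mathbb Z$ such that $f-\varphi_q$ vanishes only at $q$.*

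This is the statement expected in [TU2, §5] for generic $f$. Our hypothesis holds on a residual set, and it is weaker than the one used there for $m=2$.

**Theorem C.** *Let $\gamma$ be a $C^n$ Möbius curve in $\mathbb{RP}^n$ with finitely many flattenings. Let $N$ be the number of flattenings at which $W$ changes sign.*

1. *If $n\le6$, then $N\ge n+1$.*
2. *If $n\ge7$, then $N\ge6$ for odd $n$ and $N\ge7$ for even $n$.*
3. *For any $n\ge3$, if the projection of $\gamma$ from at least one of its points is a Barner curve, then $N\ge n+1$.*

**Corollary D.** *Let $c$ be a simple closed regular $C^3$ curve in $\mathbb R^3$ that meets every line at most twice, counted with multiplicity. Then its torsion has at least four zeros. If the zeros are finite in number, the torsion changes sign at least four times.*

The hypothesis means that the curvature does not vanish, no tangent line meets the curve again, and no three points are collinear. Such a curve need not lie on the boundary of its convex hull (§7). The bound $n+1$ is sharp throughout.

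I expect $N\ge n+1$ for Möbius curves in every dimension. For $n\geq 7$ I have proved only parts 2 and 3 of Theorem C.

### Method

A Möbius curve may have no clean points [TU2, Figure 4]. As a substitute we use global extrema of a real-valued angle function in pencils of hyperplanes. The main new tool is Lemma 1, which controls these extrema with no convexity assumption. The shrinking of intervals in §4 follows an idea of H. Kneser [K], as developed in [TU1, TU2]. Induction by projection is classical in this subject [B].

## 2. Projections and the angle function

**Barner curves are Möbius curves.** Suppose there is a nontrivial linear relation among $n$ points of a Barner curve. Let $x$ be a point occurring in it, and let $\gamma^{(j)}(x)$ be the highest derivative at $x$ with nonzero coefficient. There is a linear form $h$ such that $h\circ\gamma$ vanishes to order exactly $j$ at $x$, and to at least the given multiplicities at the other points. Applying $h$ to the relation gives a contradiction. Condition 2 holds because $h\circ\gamma$ has exactly $n-1$ zeros per period, counted with multiplicity.

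*In §§2–6, $\gamma$ is a nowhere flat Möbius curve.* We write $q^k$ for the tuple $(q,\dots,q)$ of length $k$.

**Projections.** For $E=(e_1,\dots,e_k)\in\mathbb R^k$ with $k\le n$, put
$$w(E)=\frac{\gamma(e_1)\wedge\dots\wedge\gamma(e_k)}{\prod_{i<j}\sin(e_j-e_i)}.$$
This expression is symmetric. Adding $\pi$ to one entry multiplies it by $(-1)^{n-k}$.

Replacing the vectors in each cluster of nearby entries by Newton divided differences shows that $w$ extends continuously to $\mathbb R^k$. The extension is a nonzero multiple of the wedge product of the points of $E$, taken with multiplicities. In particular $w(E)\neq0$.

For $k\le n-1$, let $Q_E$ be the orthogonal complement of the span of these points. Call a basis of $Q_E$ positive if $w(E)$ wedged with it is positive. The *projection of $\gamma$ from $E$* is
$$\gamma_E(x)=\frac{\operatorname{pr}_{Q_E}\gamma(x)}{\prod_i\sin(x-e_i)}.$$
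Each division costs at most one derivative, so $\gamma_E$ is of class $C^{n-1-k}$. We have
$$w(E)\wedge\gamma_E(x)=w(E,x),\qquad (\gamma_E)_{E'}=\gamma_{(E,E')},$$
with matching orientations. Hence $\gamma_E(x)$ is nonzero and jointly continuous in $(E,x)$.

For $k\le n-2$, it follows that $\gamma_E$ is a nowhere flat Möbius curve in $\mathbb{RP}^{n-k}$. It is a Barner curve if $\gamma$ is.

**The angle function.** For $D\in\mathbb R^{n-1}$, the curve $\gamma_D$ is $\pi$-periodic and lies in the punctured oriented plane $Q_D\setminus\{0\}$. Let
$$\theta_D:\mathbb R\to\mathbb R$$
be a continuous polar angle of $\gamma_D$. The differences $\theta_D(y)-\theta_D(x)$ are continuous in $(D,x,y)$.

Adding $\pi$ to one entry of $D$ replaces $\gamma_D$ by $-\gamma_D$ and reverses the orientation of $Q_D$. So it replaces $\theta_D$ by $-\theta_D$, up to a constant. The number $\theta_D(\pi)-\theta_D(0)\in2\pi\mathbb Z$ is independent of $D$ by continuity, so it equals its own negative. Therefore **$\theta_D$ is $\pi$-periodic**. It is not constant, because $\gamma$ is nowhere flat.

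Let $F^+(D)$ and $F^-(D)$ be the subsets of $\mathbb R$ on which $\theta_D$ attains its global maximum and its global minimum. They are nonempty, disjoint and $\pi$-periodic. The relation $r\in F^\epsilon(D)$ is closed in $(D,r)$, and
$$F^\epsilon(E,p+\pi)=F^{-\epsilon}(E,p)\qquad(E\in\mathbb R^{n-2}).\tag{1}$$

**Definition.** A point $q\in\mathbb R$ is *extremal of type $\epsilon$* if $q\in F^\epsilon(q^{n-1})$. It is *strictly extremal* if moreover $F^\epsilon(q^{n-1})=q+\pi\mathbb Z$.

By (1), replacing $q$ by $q+\pi$ multiplies its type by $(-1)^{n-1}$.

If $\gamma$ is a Barner curve, each $\gamma_D$ lies in an open half-plane, so
$$\max\theta_D-\min\theta_D<\pi.\tag{2}$$
For $D=q^{n-1}$, the osculating hyperplane at $q$ projects onto the line through $\gamma_D(q)$. Hence **every strictly extremal point of a Barner curve is clean**.

## 3. The pivot lemma

**Lemma 1.** *Let $E\in\mathbb R^{n-2}$, $0<|p-r|<\pi$, and $r\in F^\epsilon(E,p)$. Let $I$ be the open interval between $p$ and $r$. Then*

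*(a) $\theta_{(E,r)}(p)=\theta_{(E,r)}(r)$;*

*(b) $F^\epsilon(E,r)\subset I+\pi\mathbb Z$.*

**Proof.** Replacing $\gamma$ by $\gamma_E$, we may assume $n=2$. Reflecting $\mathbb R^3$ and reversing the parameter if necessary, we may assume $\epsilon=+$ and $p<r<p+\pi$.

The curve $c=\gamma/|\gamma|$ is a regular $C^1$ curve on $S^2$, and $c(x)=\pm c(y)$ only if $x\equiv y\pmod\pi$. For $x\in(p,p+\pi)$, the number $\theta_p(x)$ is a polar angle of $c(x)$ about $c(p)$.

*Step 1: the strip.* Let $\Pi:[0,\pi]\times\mathbb R\to S^2$ be the polar coordinate map about $c(p)$. Draw the distance $\rho$ horizontally and the angle $\theta$ vertically. On the open strip, $\Pi$ is an orientation-preserving covering of $S^2\setminus\{\pm c(p)\}$.

The arc $c|_{[p,p+\pi]}$ lifts to a simple arc
$$\Gamma(x)=(\rho(x),\theta_p(x))$$
from the left side of the strip to the right side. It divides the strip into an upper and a lower component, and the upper component lies to the left of the oriented arc. At an interior highest point of $\Gamma$, the vertical ray above it lies in the upper component. The same reasoning applies to any base point $a$ and gives:

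> $(*)$ If $x\in F^+(a)\cap(a,a+\pi)$, then at $c(x)$ the direction of increasing polar angle about $c(a)$ is the left normal of $c$.

Normalize $\theta_p(r)=0$, so that $\Gamma\subset\{\theta\le0\}$, and put $R=\Gamma(r)$. Let $\Delta$ be the closed Jordan domain in the strip between $\Gamma$ and the line $\theta=\pi/2$. It contains the rectangle $[0,\pi]\times[0,\pi/2]$.

*Step 2: $R$ is the only point of $\Delta$ mapped to $\pm c(r)$.* Let $T(\rho,\theta)=(\pi-\rho,\theta+\pi)$, so that $\Pi\circ T=-\Pi$. The preimages of $\pm c(r)$ are the points $T^kR$ with $k\in\mathbb Z$. For $k>0$ they lie above $\Delta$.

For $k<0$, the open arc $T^k\Gamma((p,p+\pi))$ is disjoint from $\Gamma$, because the projective curve is simple. It contains points lower than every point of $\Gamma$. So it lies in the lower component, and $T^kR\notin\Delta$.

*Step 3: the angle about $c(r)$.* The point $R$ is on the boundary of $\Delta$, so $\Delta\setminus\{R\}$ is simply connected. By Step 2, the polar angle of $\Pi(z)$ about $c(r)$ has a continuous branch
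$$\vartheta:\Delta\setminus\{R\}\to\mathbb R.$$
It is a submersion in the interior of $\Delta$.

Removing $R$ from $[0,\pi]\times\{0\}$ leaves a left segment $\ell^-$ and a right segment $\ell^+$. Normalize $\vartheta=0$ on $\ell^+$. Passing over $R$ inside the rectangle shows that $\vartheta=\pi$ on $\ell^-$. Since $\Pi$ is constant on each side of the strip, $\vartheta=0$ on the right side of $\Delta$ and $\vartheta=\pi$ on its left side.

Near $R$, the domain $\Delta$ is the region above a $C^1$ graph. This graph has a horizontal tangent at $R$ and is traversed from left to right. So $\vartheta(\Gamma(x))$ tends to $0$ as $x\downarrow r$, and to $\pi$ as $x\uparrow r$. By continuity,
$$\theta_r(x)-\theta_r(r)=\begin{cases}\vartheta(\Gamma(x))-\pi,&p\le x<r,\\ \vartheta(\Gamma(x)),&r<x\le p+\pi.\end{cases}\tag{3}$$
Taking $x=p$ proves (a).

Since $\gamma$ is nowhere flat, there are points $x<r$ arbitrarily close to $r$ with $\Gamma(x)$ strictly below $\ell^-$. At these points $\vartheta(\Gamma(x))>\pi$. Hence
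$$M:=\max\theta_r-\theta_r(r)>0.$$

*Step 4: a maximum principle.* The vertical segment from $R$ to the top of $\Delta$ cuts $\Delta$ into two closed Jordan domains. Let $\Delta^+$ be the one whose boundary contains $\Gamma([r,p+\pi])$. The part of the rectangle strictly to the left of the cut lies outside $\Delta^+$. In particular $\ell^-\cap\Delta^+=\emptyset$.

Put $K=\Delta^+\cap\{\theta\le0\}$. This set is compact, and its frontier is contained in the union of $\Gamma([r,p+\pi])$, the segment $\ell^+$, and the right side of $\Delta$. Near $R$ it is the region between $\ell^+$ and an arc tangent to $\ell^+$. So $\vartheta$ extends continuously to $K$ by $\vartheta(R)=0$.

By (3), $\vartheta\le M$ on the frontier of $K$. A submersion has no interior maximum, so
$$\vartheta\le M\quad\text{on }K.\tag{4}$$

Suppose that $x\in F^+(r)\cap[r,p+\pi]$. Then $\vartheta(\Gamma(x))=M>0$. Thus $r<x<p+\pi$, and $\Gamma(x)$ lies strictly below the line $\theta=0$. The points just to the left of the oriented arc $\Gamma$ at $\Gamma(x)$ therefore belong to $K$. By $(*)$ with $a=r$, some of them have $\vartheta>M$. This contradicts (4) and proves (b). ∎

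## 4. Producing extremal points

An *$\epsilon$-state* is a pair $(D;r)$ with $r\in F^\epsilon(D)$ whose span has length strictly between $0$ and $\pi$. Here the *span* is the smallest interval containing $r$ and all entries of $D$. An interval *contains* a state if it contains its span.

**Lemma 2.** *Suppose a compact interval $I$ contains an $\epsilon$-state. Then $\operatorname{int}I$ contains $\epsilon$-states of arbitrarily short span, and an extremal point of type $\epsilon$.*

**Proof.** Let $(D;r)$ be an $\epsilon$-state with span $J$. Let $p\ne r$ be an entry of $D$, and write $D=(E,p)$. By Lemma 1(b), there is an $\epsilon$-state $((E,r);r')$ with $r'$ strictly between $p$ and $r$. Call this a *pivot at $p$*.

After one pivot, the distinguished point lies in $\operatorname{int}J$, and further pivots keep it there. Now pivot in turn at each entry that is an endpoint of $J$. Each such pivot replaces that entry by an interior point. This proves:

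> The interior of the span of an $\epsilon$-state contains an $\epsilon$-state.

Put $J_1=J$. Let $l_k$ be the infimum of the lengths of spans of $\epsilon$-states in $\operatorname{int}J_k$. Choose such a state whose span $J_{k+1}$ has length at most $l_k+1/k$. A subsequence of the chosen states converges to a pair $(D_\infty;r_\infty)$ with $r_\infty\in F^\epsilon(D_\infty)$ and with span $J_\infty=\bigcap J_k$.

Suppose $|J_\infty|>0$. Then $J_\infty$ contains an $\epsilon$-state with span of some length $l<|J_\infty|$. This gives $|J_\infty|\le l_k+1/k\le l+1/k$ for every $k$, which is impossible.

So $J_\infty$ is a single point $q\in\operatorname{int}I$, and $q\in F^\epsilon(q^{n-1})$. ∎

We will also use the following consequence of Lemma 1. Suppose $p<q<p+\pi$ and $q\in F^\epsilon(p,q^{n-2})$. For $n\ge3$, this says that $q$ is extremal of type $\epsilon$ for $\gamma_p$. By (1), we also have $q\in F^{-\epsilon}(p+\pi,q^{n-2})$. Hence
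$$F^\epsilon(q^{n-1})\subset(p,q)+\pi\mathbb Z,\qquad F^{-\epsilon}(q^{n-1})\subset(q,p+\pi)+\pi\mathbb Z.\tag{5}$$
In particular, such a point $q$ is not extremal for $\gamma$.

## 5. Proof of Theorem A

In this section $\gamma$ is a Barner curve. The next lemma plays the role of the non-crossing axiom (L4) of [TU2].

**Lemma 3.** *Let $s<t<s+\pi$, and suppose $[s,t]$ contains no $\epsilon$-state. If*
$$x\in F^\epsilon(s^{n-1})\cap(s,s+\pi),\qquad y\in F^\epsilon(t^{n-1})\cap(t,t+\pi),$$
*then $t<y\le x<s+\pi$.*

**Proof.** We may take $\epsilon=+$. For $0\le i\le n-1$, let $D_i=(s^{n-1-i},t^i)$. Since $[s,t]$ contains no $+$-state, we can choose $x_i\in F^+(D_i)\cap(t,s+\pi)$ with $x_0=x$ and $x_{n-1}=y$. It suffices to prove $x_{i+1}\le x_i$.

Write $D_i=(E,s)$, $D_{i+1}=(E,t)$, $u=x_i$ and $v=x_{i+1}$. Suppose that
$$s<t<u<v<s+\pi.$$
Let $\beta=\gamma_E$, and write $[a,b,c]=\det(\beta(a),\beta(b),\beta(c))$. For $b,c\in(a,a+\pi)$, inequality (2) shows that $[a,b,c]$ has the sign of $\theta_{(E,a)}(c)-\theta_{(E,a)}(b)$.

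We have $u\in F^+(E,s)$, $t\notin F^+(E,s)$ and $v\in F^+(E,t)$. Therefore
$$[s,t,u]>0,\qquad [s,v,u]\ge0,\qquad [t,u,v]\ge0,\qquad [s,t,v]=[t,s+\pi,v]\ge0.$$
Cramer's identity, together with $\beta(v-\pi)=-\beta(v)$, gives
$$[s,t,u]\,\beta(v-\pi)+[t,u,v]\,\beta(s)+[s,v,u]\,\beta(t)+[s,t,v]\,\beta(u)=0.$$

Choose $z\in(u,v)$. Since $\beta$ is a planar Barner curve, some linear form is positive on $\beta((z-\pi,z))$. The parameters $v-\pi,s,t,u$ all lie in $(z-\pi,z)$. Applying the form to the identity gives a contradiction. ∎

**Lemma 4.** *Suppose a compact interval $I$ of length less than $\pi$ contains an $\epsilon$-state. Then $\operatorname{int}I$ contains a strictly extremal point of type $\epsilon$.*

**Proof.** Since the relation $r\in F^\epsilon(D)$ is closed, the set
$$G=\{q\in\operatorname{int}I:\ F^\epsilon(q^{n-1})\subset\operatorname{int}I+\pi\mathbb Z\}$$
is open. We show that it contains the span of an $\epsilon$-state.

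By Lemma 2, there is an $\epsilon$-state $(D;r)$ in $\operatorname{int}I$. Write $D=(p,E)$, where $p$ is an endpoint of its span. If all entries of $E$ equal $r$, which includes the case $n=2$, put $q_0=r$. Otherwise $(E;r)$ is an $\epsilon$-state of $\gamma_p$. In that case let $q_0$ be an extremal point of type $\epsilon$ for $\gamma_p$ in the interior of the span of $(E;r)$, as given by Lemma 2.

In both cases $q_0\neq p$ and $q_0\in F^\epsilon(p,q_0^{n-2})$. By Lemma 1(b), $q_0\in G$, and there is a point $x\in F^\epsilon(q_0^{n-1})\cap\operatorname{int}I$ with $x\ne q_0$.

Let $(s,t)$ be the component of $G$ containing $q_0$. Suppose $[s,t]$ contains no $\epsilon$-state. Then $x\notin[s,t]$.

- If $x>t$, Lemma 3 applied to $[q_0,t]$ gives $F^\epsilon(t^{n-1})\subset[t,x]+\pi\mathbb Z$. So $t\in G$.
- If $x<s$, Lemma 3 applied to $[s,q_0]$, with $y=x+\pi$, gives $F^\epsilon(s^{n-1})\subset[x,s]+\pi\mathbb Z$. So $s\in G$.

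Both conclusions are impossible, so $[s,t]$ contains an $\epsilon$-state. By Lemma 2, there is an $\epsilon$-state with span $I_1\subset G$ and $|I_1|\le|I|/2$.

Repeat the construction with $I_1$ in place of $I$, and so on. We obtain nested intervals $I_k$ shrinking to a point $q$, with $F^\epsilon(q^{n-1})\subset I_k+\pi\mathbb Z$ for every $k$. Hence $F^\epsilon(q^{n-1})=q+\pi\mathbb Z$. ∎

**Proof of Theorem A.** We prove the following by induction on $n$:

> There are strictly extremal points $a_0<\dots<a_n<a_0+\pi$ of alternating types.

A shift by $\pi$ multiplies types by $(-1)^{n+1}$. So the translates of such points by $\pi\mathbb Z$ form a bi-infinite alternating sequence.

First we find a point that is not extremal. Fix any $p_0$. There are $p\in(p_0,p_0+\pi)$ and $\epsilon$ with $p\in F^\epsilon(p_0,p^{n-2})$. For $n=2$ this holds because $F^+(p_0)$ and $F^-(p_0)$ are nonempty and disjoint. For $n\ge3$ it holds by induction, applied to $\gamma_{p_0}$. By (5), $p$ is not extremal for $\gamma$.

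Next, there are points
$$p<q_1<\dots<q_n<p+\pi,\qquad q_i\in F^{\epsilon_i}(p,q_i^{n-2}),\qquad \epsilon_{i+1}=-\epsilon_i.$$
For $n=2$, take a maximum point and a minimum point of $\theta_p$. For $n\ge3$, apply the induction hypothesis to $\gamma_p$. None of these points is congruent to $p$, since $p\notin F^\pm(p^{n-1})$.

Fix $i<n$ and put $\epsilon=\epsilon_{i+1}=-\epsilon_i$. By (5), there are points
$$x\in F^\epsilon(q_i^{n-1})\cap(q_i,p+\pi),\qquad y\in F^\epsilon(q_{i+1}^{n-1})\cap(p+\pi,q_{i+1}+\pi).$$
Since $y>x$, Lemma 3 shows that $[q_i,q_{i+1}]$ contains an $\epsilon_{i+1}$-state.

The interval $[p,q_1]$ contains the $\epsilon_1$-state $((p,q_1^{n-2});q_1)$. The interval $[q_n,p+\pi]$ contains the $(-\epsilon_n)$-state $((p+\pi,q_n^{n-2});q_n)$.

Lemma 4 now gives a strictly extremal point in the interior of each of these $n+1$ intervals, and the types alternate. This completes the induction. By §2, these points are clean. ∎

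**Proof of Corollary B.** Take $n=m$ and
$$\gamma(t)=(\cos^{n-1}t,\ \cos^{n-2}t\,\sin t,\ \dots,\ \sin^{n-1}t,\ f(t)).\tag{6}$$
The functions $\prod_{i=1}^{n-1}\sin(t-t_i)\in\mathcal A_n$ show that $\gamma$ is a Barner curve. It is nowhere flat by the hypothesis on $f$. Its osculating hyperplane at $q$ meets it in the zeros of $f-\varphi_q$. Apply Theorem A. ∎

## 6. Proof of Theorem C

We now drop the Barner condition. Let $e(\gamma)$ be the number of extremal points modulo $\pi$.

**Proposition 5.** *A nowhere flat Möbius curve satisfies*
$$e(\gamma)\ge\begin{cases}3&\text{for all }n\ge2,\\ 4&\text{for odd }n\ge3,\\ 5&\text{for all }n\ge4,\\ 6&\text{for odd }n\ge5.\end{cases}$$

**Proof.** The sets $F^\pm(0^{n-1})$ are disjoint, so one of them meets $(0,\pi)$. Thus a state exists. By Lemma 2 there is an extremal point $a$, say of type $\epsilon$.

Take $r\in F^{-\epsilon}(a^{n-1})\cap(a,a+\pi)$. By (1), both $(a^{n-1};r)$ and $((a+\pi)^{n-1};r)$ are states. Lemma 2 gives extremal points in $(a,r)$ and in $(r,a+\pi)$. So $e(\gamma)\ge3$.

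If $n$ is odd, types are well defined modulo $\pi$, and both new points have type $-\epsilon$. Starting again from one of them gives two points of type $\epsilon$. So each type occurs at least twice, and $e(\gamma)\ge4$.

Now let $n\ge4$. We claim:

> For any $a<b<a+\pi$, one of the intervals $(a,b)$ and $(b,a+\pi)$ contains extremal points of both types.

Suppose $(a,b)$ contains no extremal point of type $\epsilon$. By Lemma 2, $[a,b]$ contains no $\epsilon$-state. For $i=1,2$, the tuple $(a^i,b^{n-1-i})$ contains both $a$ and $b$, because $n\ge4$. So $F^\epsilon(a^i,b^{n-1-i})$ misses $[a,b]$ and contains a point $r_i\in(b,a+\pi)$. By (1),
$$r_i\in F^{(-1)^i\epsilon}\big((a+\pi)^i,b^{n-1-i}\big).$$
Thus $[b,a+\pi]$ contains states of both types, and Lemma 2 proves the claim.

If $e(\gamma)\le4$, we can choose extremal points $a,b$ so that each of the two open intervals contains at most one extremal point. This contradicts the claim, so $e(\gamma)\ge5$.

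Finally, let $n\ge5$ be odd. If some type occurred exactly twice, taking these two points as $a,b$ would contradict the claim. So each type occurs at least three times. ∎

For the rest of this section, $\gamma$ is $C^n$ and has finitely many flattenings. Such a curve is automatically nowhere flat.

**Proposition 6.** *The function $W$ changes sign at every extremal point, so $N\ge e(\gamma)$. If $n\ge3$, then also $N\ge e(\gamma_p)+1$ for every $p$.*

**Proof.** Orthonormalize $\gamma,\dots,\gamma^{(n-1)}$, and complete the result to a positive orthonormal $C^1$ frame $u_0,\dots,u_n$. The last two Frenet equations are
$$u_{n-1}'=\kappa u_n-\lambda u_{n-2},\qquad u_n'=-\kappa u_{n-1}.$$
Here $\kappa$ and $\lambda$ are continuous, and $\kappa$ has the sign of $W$. Put
$$z(x,q)=\langle\gamma(x),u_{n-1}(q)\rangle+i\,\langle\gamma(x),u_n(q)\rangle,\qquad \psi(x,q)=\theta_{q^{n-1}}(x)-\theta_{q^{n-1}}(q).$$

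In the basis $u_{n-1}(q),u_n(q)$, the vector $\gamma_{q^{n-1}}(x)$ is the complex number $z(x,q)/\sin^{n-1}(x-q)$. Its value at $x=q$ is a positive real number. So $\psi(x,q)$ is an argument of it, and $\operatorname{Re}z(x,s)$ has the sign of $(x-s)^{n-1}$ when $x$ and $s$ are close.

The last Frenet equation gives
$$\operatorname{Im}z(x,q)=\int_q^x\kappa(s)\operatorname{Re}z(x,s)\,ds.$$
Suppose $\kappa$ has one sign on a punctured neighbourhood of $q$. Then this formula shows that $\psi(x,q)$ changes sign at $x=q$, so $q$ is not extremal. This proves the first assertion.

For the second, let $q_1<\dots<q_k$ be extremal points of $\gamma_p$ in $(p,p+\pi)$. By Proposition 5 we may take $k\ge1$. Lemma 1(a) gives
$$\psi(p,q_j)=0\qquad(1\le j\le k).$$
Write $y(q)=\psi(p,q)$ for $q\in(p,p+\pi)$. The Frenet equations give
$$\partial_qz(p,q)=-i\kappa z-\lambda\langle\gamma(p),u_{n-2}\rangle.$$
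Therefore
$$y'=\operatorname{Im}\frac{\partial_qz}{z}=-\kappa+b\sin y$$
for some continuous function $b$. Let $A$ be a primitive of the continuous function $b\,(\sin y)/y$. Then
$$(e^{-A}y)'=-\kappa e^{-A}.$$
Integrating over $[q_j,q_{j+1}]$ shows that $\kappa$ changes sign in $(q_j,q_{j+1})$.

As in §5, the intervals $[p,q_1]$ and $[q_k,p+\pi]$ contain states. By Lemma 2 and the first assertion, $W$ changes sign in the interior of each. So there are at least $k+1$ sign changes in $(p,p+\pi)$.

If $p$ itself is extremal for $\gamma_p$, then it is extremal for $\gamma$ and gives one more sign change. In either case $N\ge e(\gamma_p)+1$. ∎

**Proof of Theorem C.** For $n\le5$, and for odd $n\ge7$, combine $N\ge e(\gamma)$ with Proposition 5.

For even $n\ge6$, the curve $\gamma_p$ lies in a projective space of odd dimension at least $5$. So $N\ge e(\gamma_p)+1\ge7$.

If some $\gamma_p$ is a Barner curve, then $e(\gamma_p)\ge n$ by the proof of Theorem A. So $N\ge n+1$. ∎

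**Proof of Corollary D.** Parametrize $c$ with period $\pi$. Then $\gamma=(1,c)$ is a Möbius curve in $\mathbb{RP}^3$, and $W=\det(c',c'',c''')$ has the sign of the torsion. ∎

## 7. Examples

### The bound $n+1$ is sharp

For any $n\ge2$, take $f(t)=\sin(n+1)t$ in (6). This gives a Barner curve. Its Wronskian is a nonzero constant multiple of $Lf$, where $L$ is the monic constant coefficient operator with kernel $\mathcal A_n$. The function $Lf$ is a nonzero sinusoid of frequency $n+1$. So the curve has exactly $n+1$ flattenings.

### Möbius curves that are not Barner curves

**Proposition 7.** *For every $n\ge2$ there is a nonempty open set of smooth Möbius curves that are not Barner curves. For $n=3$ they can be chosen in $\mathbb R^3$, passing through the interior of their own convex hull.*

**Proof.** Put $k=n-1$. Fix a smooth function $\chi$ equal to $2\pi$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. For small $\delta>0$, let
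$$\phi(s)=\chi(\delta\log|s|).$$
This function is smooth, equals $2\pi$ near $0$, and vanishes for $|s|\ge1$. Let $\phi_J$ denote its mean over an interval $J$. Since $\log|s|$ has bounded mean oscillation, the mean of $|\phi-\phi_J|$ over $J$ is $O(\delta)$, uniformly in $J$. Also $\int|e^{i\phi}-1|=O(\delta)$.

Choose a smooth complex function $\eta$, supported in $[1,2]$ and of size $O(\delta)$, so that $e^{i\phi}-1+\eta$ has vanishing moments of orders $0,\dots,k-1$. Then there is a smooth function $g$ with
$$g^{(k)}=e^{i\phi}+\eta,\qquad g(s)=s^k/k!\quad\text{for }|s|\ge2.$$
Consider the curve
$$s\mapsto[\,1:s:\dots:s^{n-2}:\operatorname{Re}g(s):\operatorname{Im}g(s)\,].$$
Setting $s=\tan t$ and multiplying by $\cos^kt$ gives a smooth closed curve $\gamma$ satisfying condition 2.

To verify condition 1, it suffices to show that no nonzero complex combination of $1,\dots,s^{n-2},g$ vanishes at $n$ points of the curve. If $\infty$ is one of the points, with multiplicity $m$, then the coefficient of $g$ is zero. The combination is then a polynomial of degree at most $k-m$ with $n-m$ zeros, so it is zero.

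For finite points we need the divided difference $g[s_1,\dots,s_n]$ to be nonzero. This is clear if the $s_i$ all coincide. Otherwise let $J$ be the interval they span. The B-spline formula for divided differences [CS] states that
$$k!\,g[s_1,\dots,s_n]=\int_JB\,g^{(k)},\qquad\text{where}\quad \int_JB=1,\quad 0\le B\le k/|J|.$$
Hence
$$k!\,g[s_1,\dots,s_n]=e^{i\phi_J}+O(\delta)\ne0.$$
So $\gamma$ is a Möbius curve for small $\delta$.

Take $D=0^{n-1}$. Up to a linear isomorphism, $\gamma_D$ is the plane curve $s\mapsto g[0,\dots,0,s]$. Its argument stays within $O(\delta)$ of $\phi_{[0,s]}$, which runs from $2\pi$ to $0$ as $s$ runs from $0$ to $\infty$. Thus $\gamma_D$ lies in no closed half-plane bounded by a line through the origin, and $\gamma$ is not a Barner curve.

For $n=3$ and large $C$, the plane corresponding to $\operatorname{Re}g+C$ misses the curve. So the curve lies in an affine chart. A supporting plane at the point $s=0$ would contain the tangent line there, and would confine $\gamma_D$ to such a half-plane. Hence this point is interior to the convex hull.

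All these properties persist under small smooth perturbations. In particular they hold for real analytic curves with finitely many flattenings. ∎
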